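# String corrections to four point functions on $AdS_5\times X_5$ for every Sasaki–Einstein $X_5$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the complete order $\alpha'^3$ correction to the four-point function of ${\rm tr}F^2$ in the superconformal theories dual to type IIB string theory on $AdS_5\times X_5$. The result holds for every smooth Sasaki–Einstein $X_5$ and is exact in the axio-dilaton. It was previously known for $X_5=S^5$. We show that the geometry of $X_5$ enters all correlators of the stress tensor and of the operator dual to the axio-dilaton through one number, the mean square of its Weyl tensor. The required couplings to the internal curvature and the five-form flux are fixed by the $(2,0)$ supersymmetry of type IIB on K3. We find that the logarithmic singularity of Brodie and Gutperle cancels for no $X_5$, and we obtain the leading string correction to the Zamolodchikov metric. Applied formally to $S^5/\mathbb Z_m$, this correction reproduces a coefficient known from localization.

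**PACS:** 11.25.Sq, 11.25.Hf, 11.25.Tq

**Keywords:** String theory, AdS/CFT correspondence, Sasaki–Einstein manifolds

## 1. Introduction

The AdS/CFT correspondence [1] associates a four dimensional ${\cal N}=1$ superconformal theory to each five dimensional Sasaki–Einstein manifold $X$ [2]. Each of these theories has an exactly marginal operator $O$ dual to the axio-dilaton $\tau=\tau_1+i\tau_2$. Its real part is the supersymmetric completion of ${\rm tr}F^2$. In supergravity, the correlators of $O$ and the stress tensor depend on $X$ only through the central charge $a=\pi^3N^2/(4\,{\rm Vol}X)$. The four-point function of $O$ in this approximation was computed in [3].

The first string correction comes from the eight-derivative terms ${\cal L}_3$ in the Einstein frame action

$$
S={1\over 2\kappa_{10}^2}\int d^{10}x\sqrt{-G}\,\Big(R-\tfrac12\, p\cdot\bar p+\dots+{\cal L}_3\Big),\qquad p={d\tau\over i\tau_2}. \tag{1}
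$$

Their purely gravitational part is $\gamma(\tau)W$ [4,5], where, in terms of the Weyl tensor,

$$
W=C_{hmnk}C_{pmnq}C_{hrsp}C_{qrsk}+\tfrac12\,C_{hkmn}C_{pqmn}C_{hrsp}C_{qrsk}. \tag{2}
$$

We set the AdS radius $L$ to one. It satisfies $L^4/\alpha'^2=4\pi^4N/{\rm Vol}X$, and we define $\lambda=L^4/(\alpha'^2\tau_2)$. Then

$$
\gamma={\alpha'^3\over16L^6}\sum_{(m,n)\ne(0,0)}{\tau_2^{3/2}\over|m+n\tau|^3}
={\zeta(3)\over8\lambda^{3/2}}\Big(1+{\pi^2\over3\zeta(3)\tau_2^2}+\text{D-instantons}\Big). \tag{3}
$$

Brodie and Gutperle [6] evaluated the contribution of an eight-derivative four-dilaton vertex to the ${\rm tr}F^2$ correlator on $S^5$, and found a logarithmic singularity. They observed that couplings to the curvature and the five-form produce two further vertices of the same order. The coefficients of these were unknown, and they asked whether the logarithms cancel in the sum.

For $S^5$ the matter is now settled. Logarithms are understood to signal anomalous dimensions of double-trace operators [7]. Gonçalves [8] found the full $\lambda^{-3/2}$ correction from the ${\cal N}=4$ Ward identities [9] and the flat space limit. The result was confirmed by localization and extended to finite $\tau$ in [10], and higher orders in $\alpha'$ are known [11]. These derivations use maximal supersymmetry.

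For other $X$ it is known that the vacuum is uncorrected [12,13]. Buchel, Myers, Paulos and Sinha [13] also showed that at constant $\tau$ the five dimensional gravitational action is independent of $X$ at order $\alpha'^3$. When $\tau$ varies, one needs couplings such as $C^2(\partial\tau)^4$ and $C^2F_5^2(\partial\tau)^2$, which begin at six points in ten dimensions. To our knowledge their effect on these correlators has not been computed.

In this paper we compute it. Let

$$
w={1\over{\rm Vol}X}\int_X C_{abcd}C^{abcd}\ \ge0 ,\qquad R_{ab}=4g_{ab}. \tag{4}
$$

Let $S_*$ be the five dimensional action for the metric and $\tau$ of the $S^5$ theory, taken at the same values of $\gamma$ and of $\kappa^2=\pi^2/a$. We will show that through order $\alpha'^3$ the action for $X$ is

$$
\boxed{\;S_X=S_*+{w\over2\kappa^2}\int d^5x\sqrt{-g}\;\gamma(\tau)\Big[\,\tfrac34\,p\cdot\bar p+\tfrac{15}{256}\,(p\cdot p)(\bar p\cdot\bar p)\Big].\;} \tag{5}
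$$

This holds to all orders in the fields. It therefore expresses every correlator of $O$, $\bar O$ and the stress tensor as its ${\cal N}=4$ value plus an explicit term proportional to $w$. For the four-point function of unit-normalized operators,

$$
\langle O(x_1)O(x_2)\bar O(x_3)\bar O(x_4)\rangle=\int{d\delta_{12}\,d\delta_{13}\over(2\pi i)^2}\;M\prod_{i<j}{\Gamma(\delta_{ij})\over (x_{ij}^2)^{\delta_{ij}}},\qquad\sum_{j\ne i}\delta_{ij}=4, \tag{6}
$$

the correction to the Mellin amplitude depends only on $\delta=\delta_{12}$ and equals

$$
\boxed{\;M_3={\gamma\over a}\Big[320\,(63\delta^4-182\delta^3+273\delta^2-202\delta+60)+{75\over16}\,w\,(7\delta^2-17\delta+12)\Big].\;} \tag{7}
$$

The first term is the known ${\cal N}=4$ result. The second is new, and shows that the universality found in [13] fails for the dilaton.

Our method is to use one complex solution of type IIB supergravity in two ways. It is a product of two five dimensional spaces, and it is also a solution of the six dimensional theory obtained on K3, whose four-derivative couplings are tightly constrained. Calabi–Yau and K3 reductions have been used before to test ten dimensional couplings [14]. We use only the locality of ${\cal L}_3$ and the published results quoted where they are needed. In particular we do not rely on the recent constructions of further terms of ${\cal L}_3$ [15].

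In section 2 we find the six dimensional couplings. In section 3 we derive (5) from them, and in section 4 we derive (7). Section 5 treats the logarithmic singularities. In section 6 we compare with localization.

## 2. Four-point couplings in six dimensional Minkowski space

At first order, the correction to the on-shell action is the integral of ${\cal L}_3$ over the supergravity solution. We write $\simeq$ for equality up to total derivatives and the supergravity equations of motion. The three-form fluxes are set to zero throughout, which is consistent in supergravity.

Consider type IIB on a K3 surface of unit volume and curvature $K_{abcd}$, with

$$
ds^2=g_{\mu\nu}dx^\mu dx^\nu+e^{2\sigma}ds^2_{K3},\qquad F_5\propto(1+*)\,dc\wedge{\rm vol}_{K3}. \tag{8}
$$

This is a consistent truncation. Define $\hat g=e^{2\sigma}g$, $\rho=c+ie^{4\sigma}$ and $r=d\rho/(i\rho_2)$. The two-derivative Lagrangian is then $\hat R-\frac12p\cdot\bar p-\frac12r\cdot\bar r$.

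The fields $\tau,\rho$ parametrize a totally geodesic $SO(2,2)/SO(2)\times SO(2)$ inside the moduli space $SO(5,21)/SO(5)\times SO(21)$. Let $P^{Ia}$ be the vielbein of the moduli space, with $I$ an $SO(5)$ index and $a$ an $SO(21)$ index. In null bases of the two $SO(2)$ planes we have, up to a common factor,

$$
P^{++}=p,\qquad P^{+-}=r,\qquad P^{-+}=\bar r,\qquad P^{--}=\bar p . \tag{9}
$$

We use the following properties of $(2,0)$ supergravity.

**(a)** The two-derivative action is unique up to field redefinitions.

**(b)** There are no three-point supervertices with four derivatives. The only four-point supervertex with four derivatives is $\delta^8(Q)f_{abcd}$, for four tensor multiplets. It is $SO(5)$ invariant, and $f_{abcd}$ is a totally symmetric function of the moduli [16].

**(c)** The covariant derivative $\nabla_{Ie}f_{abcd}$ is totally symmetric in $e,a,b,c,d$.

Property (c) is a supersymmetry Ward identity [17]. It can also be read off from the exact coupling [16,18]. That coupling is $\partial_y^4$ at $y=0$ of a modular integral over $t$ of the lattice sum

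$$
\sum_Q\exp\Big(i\pi tQ_L^2-i\pi\bar tQ_R^2+2\pi i\,Q_L\cdot y+{\pi y^2\over2t_2}\Big).
$$

The derivative $\nabla_{Ie}$ acts by $\delta Q_{La}=\delta_{ae}Q_{RI}$ and $\delta Q_{RJ}=\delta_{IJ}Q_{Le}$. On each summand this equals $2it_2Q_{RI}\,\partial/\partial y^e$. Hence $\nabla_{Ie}f_{abcd}$ is a fifth derivative in $y$, and is symmetric.

Any four-derivative Lagrangian for scalars and the metric is $\simeq$ to a Gauss–Bonnet term with a moduli dependent coefficient, plus a quartic in the first derivatives of the scalars. The Gauss–Bonnet term would give a three-graviton vertex, so by (b) its coefficient vanishes. The quartic is determined by the four-scalar amplitude, since $s^2,t^2,u^2$ are linearly independent.

In our sector $SO(5)$ invariance allows only the assignment $I=(+,+,-,-)$, for which $\delta^8(Q)$ gives $s^2$. The Lagrangian is therefore $f_{abcd}(P^{+a}\cdot P^{+b})(P^{-c}\cdot P^{-d})$. With $f_0=f_{++--}$, $f_1=f_{+++-}$ and $f_2=f_{++++}$, it reads

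$$
{\cal L}_{(4)}=f_0\big[p^2\bar p^2+r^2\bar r^2+4(p\cdot r)(\bar p\cdot\bar r)\big]
+\Big\{2f_1\big[p^2\,\bar p\cdot\bar r+\bar r^2\,p\cdot r\big]+f_2\,p^2\bar r^2+{\rm c.c.}\Big\}. \tag{10}
$$

The function $f_j$ has $U(1)$ weight $j$ with respect to $\tau$ and $-j$ with respect to $\rho$. On weight $q$ the covariant derivatives are

$$
D_\tau=i\tau_2\partial_\tau+{q\over2},\qquad \bar D_\tau=-i\tau_2\partial_{\bar\tau}-{q\over2},
$$

and likewise for $\rho$.

The contribution of ${\cal L}_3$ to (10) comes from terms with four derivatives on the K3 metric. These give $\int_{K3}K^2$, which is scale invariant. In the frame $g$ the couplings thus have no undifferentiated $\rho$, and in the frame $\hat g$ we have $f_j\propto\rho_2^{-1/2}$.

Condition (c) is linear and holds for each power of $\rho_2$ separately. For $I=+$ it gives $D_\tau f_0=D_\rho f_1$ and $D_\tau f_1=D_\rho f_2$. Since $D_\rho f_1=-\frac34f_1$ and $D_\rho f_2=-\frac54f_2$, we find

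$$
f_1=-\tfrac43\,D_\tau f_0,\qquad f_2=\tfrac{16}{15}\,D_\tau^2f_0 . \tag{11}
$$

It remains to find $f_0$. Take $\tau$ and $c$ constant. Then (8) is Ricci flat with no flux, so ${\cal L}_3\simeq\gamma W$. In the appendix we show that the four-derivative part of $\int_{K3}W$ is $\simeq15\,I_K(\partial\sigma)^4$ in the frame $g$, where $I_K=\int_{K3}K^2=768\pi^2$. Here $r=\bar r=4\,d\sigma$, so comparison with (10) gives

$$
f_0={15\over256}\,I_K\,\gamma(\tau)\,\rho_2^{-1/2}. \tag{12}
$$

There are two checks on (11). First, condition (c) with $I=-$ requires $\bar D_\tau f_1=\bar D_\rho f_0$, that is

$$
\bar D_\tau D_\tau\gamma=\tfrac3{16}\,\gamma . \tag{13}
$$

This is the Laplace equation obeyed by the Eisenstein series (3). Second, at tree level $\gamma\propto\tau_2^{3/2}$, so $f_0=-f_1=f_2$ and ${\cal L}_{(4)}=f_0|(p-r)^2|^2$. The string frame volume $\rho_2/\tau_2$ then has a four-derivative coupling and the six dimensional dilaton has none, as expected on the sphere.

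## 3. The effective action on $AdS_5\times X_5$

Let $(M,g,\tau)$ solve the equations of $R+12-\frac12p\cdot\bar p$ in five dimensions. For any Einstein space $X$ with $R_{ab}=4g_{ab}$, the product $M\times X$ with $F_5\propto{\rm vol}_M+{\rm vol}_X$ solves the ten dimensional equations. These solutions generate the correlators of interest, so we must evaluate ${\cal L}_3$ on them.

We give $F_5$ and $p$ weight one, the curvature weight two, and each further derivative weight one. Then ${\cal L}_3$ is a polynomial of weight eight, with coefficients depending on $\tau$. On $M\times X$ it is a sum of products of a scalar on $M$ and an invariant built from the Weyl tensor $C$ of $X$ and its derivatives.

The invariants of weight at most six are easily listed, up to divergences on $X$.

- A term linear in $C$ is zero or a divergence.
- On an Einstein space $C$ and $\nabla C$ lie in inequivalent irreducible representations of $SO(5)$. The quadratic invariants therefore reduce to $C^2$ and $(\nabla C)^2$. The Bianchi identity expresses $\nabla^2C$ through $C$ and $CC$, so $(\nabla C)^2$ reduces further to $C^2$ and cubic terms.
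- There is a single cubic invariant $C^3$. The two contractions available in general dimension are proportional in five dimensions [13].

An invariant of weight seven or eight can only multiply a function of $\tau$, because there is no scalar of weight one on $M$. Hence

$$
{\cal L}_3=J_0+C^2J_4+C^3J_6+\sum_iu_i(\tau)\,{\cal I}_i+\nabla_aV^a . \tag{14}
$$

Here $J_0,J_4,J_6$ are scalars on $M$ which do not depend on $X$, the ${\cal I}_i$ have weight seven or eight, and $V^a$ is a local vector on $X$.

To determine $J_4$ and $J_6$, we insert in (14) the complex Einstein metric

$$
ds^2_X=dy^2+e^{2iy}\,ds^2_{K3}. \tag{15}
$$

It obeys $R_{ab}=4g_{ab}$, and in an orthonormal frame $C=e^{-2iy}K$. Equation (14) and the reductions of section 2 are algebraic identities in the fields and their derivatives, so they remain valid for complex solutions.

The product of $M$ with (15) is also of the form (8), with six dimensional metric $ds_M^2+dy^2$ and $\sigma=iy$. The equation

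$$
\nabla^2\sigma+4(\partial\sigma)^2=-\tfrac14e^{-8\sigma}(\partial c)^2
$$

fixes $e^{-4\sigma}dc=\pm4\,dy$. With the upper sign, and contracting with $g$,

$$
r=0,\qquad \bar r=8i\,dy,\qquad \bar r^2=-64,\qquad p\cdot\bar r=\bar p\cdot\bar r=0 . \tag{16}
$$

The lower sign exchanges $r$ and $\bar r$ and leads to the same final result.

Now multiply (14) by the volume element and integrate over K3. A term with $k$ derivatives on the K3 metric is proportional to $e^{(4-k)iy}$. It is the part of the six dimensional Lagrangian with $8-k$ derivatives. We can therefore compare the two descriptions separately for each $k$. We call a term that depends on $M$ only through a function of $\tau$ a potential term.

**The case $k=4$.** The density is independent of $y$. So is the $y$ component of every current whose divergence was dropped, in (14) or in (10). These currents thus contribute only divergences on $M$. Equation (14) gives $I_KJ_4$ plus a potential term. Equations (10)–(12) and (16) then give

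$$
J_4\simeq{15\over256}\,\gamma\,p^2\bar p^2-4\,(D^2_\tau\gamma)\,p^2+\text{potential}. \tag{17}
$$

The equation of motion of $\tau$ is $\nabla\cdot p=\frac12(p^2-p\cdot\bar p)$. Together with (13) it implies

$$
\nabla\cdot(p\,D_\tau\gamma)=(D_\tau^2\gamma)\,p^2+\tfrac3{16}\,\gamma\,p\cdot\bar p . \tag{18}
$$

Therefore

$$
J_4\simeq{15\over256}\,\gamma\,p^2\bar p^2+\frac34\,\gamma\,p\cdot\bar p+\text{potential}. \tag{19}
$$

**The case $k=6$.** By (a), the six dimensional two-derivative Lagrangian is $\simeq0$. The currents now have six derivatives on K3, which leaves room for only one more. Their $y$ components therefore involve no derivative along $M$, and give only potential terms. So $J_6\int_{K3}K^3$ is $\simeq$ to a potential term.

The integral $\int K^3$ is not zero. By the Bianchi identity, $\int(\nabla K)^2$ is a multiple of it, and a K3 metric is not locally symmetric. Hence $J_6$ is $\simeq$ to a potential term.

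**The potential.** Let $X$ now be a compact Sasaki–Einstein manifold, and average (14) over it. The term $J_0$ is the full answer for $S^5$, where $C=0$. We have shown that

$$
\langle{\cal L}_3\rangle_X\simeq\langle{\cal L}_3\rangle_{S^5}+w\,\gamma\Big[\frac34\,p\cdot\bar p+{15\over256}\,p^2\bar p^2\Big]+U_X(\tau) \tag{20}
$$

for some function $U_X$. To find it, take $M=AdS_5$ with constant $\tau$. The divergences on $M$ vanish there, since there is no invariant vector.

On such product backgrounds the five-form terms of ${\cal L}_3$ vanish and ${\cal L}_3=\gamma W$ [19]. Moreover $W=0$ on $AdS_5\times X$ for every Sasaki–Einstein $X$ [13]. Thus $U_X=0$, and (20) is the result (5). This last step is the only one that uses the Sasakian structure.

The first term in (5) changes the kinetic term of $\tau$. The Zamolodchikov metric of ${\cal N}=4$ Yang–Mills theory is exactly the Poincaré metric. For general $X$ the metric along $\tau$ and its Gaussian curvature are therefore

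$$
ds^2_Z=\Big(1-\frac32\,w\,\gamma(\tau)\Big){|d\tau|^2\over\tau_2^2},\qquad {\cal K}=-1-{15\over16}\,w\,\gamma(\tau), \tag{21}
$$

in the normalization where supergravity gives ${\cal K}=-1$. To obtain ${\cal K}$ we used (13). Dropping the divergence (18) amounts to an order $\alpha'^3$ redefinition of $\tau$. This selects the coordinate in which the metric is hermitian, and does not affect ${\cal K}$.

If $X$ is a circle bundle over a Kähler–Einstein surface, $C$ is the anti-self-dual Weyl tensor of the base. The Gauss–Bonnet and signature formulas then give

$$
w=192\Big({3c_2\over c_1^2}-1\Big). \tag{22}
$$

Thus $w=96$ for $T^{1,1}$, and $w=768k/(9-k)$ for the del Pezzo surfaces $dP_k$ with $3\le k\le8$. The same curvature integral appears in the Hilbert series of the cone over $X$, and has been evaluated for many other manifolds [20]. For the Klebanov–Witten theory, (21) multiplies the metric by $1-18\,\zeta(3)\lambda^{-3/2}$ in the planar limit.

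## 4. Four point function in AdS/CFT

Let $Z$ be a Kähler normal coordinate for (21) at the vacuum. The two-derivative scalar Lagrangian is

$$
-\tfrac12|\partial Z|^2+\tfrac14{\cal K}\,|Z|^2|\partial Z|^2+\dots
$$

The canonically normalized field is $\Phi=Z/2\kappa$, and graviton exchange takes its supergravity value. Write $\Box=\nabla^2$ on $AdS_5$. The linear field equation gives

$$
|Z|^2|\partial Z|^2\simeq-\tfrac14\bar Z^2\Box Z^2,\qquad (\partial Z)^2(\partial\bar Z)^2\simeq\tfrac14\bar Z^2\Box^2Z^2 .
$$

The two terms proportional to $w$ in (5) therefore combine into the vertex

$$
{15\over1024}\,w\gamma\;\bar Z^2\,\Box(\Box+4)\,Z^2 . \tag{23}
$$

We next put the known $S^5$ result in the same form. In ${\cal N}=4$ Yang–Mills theory the nonzero four-point functions contain two $O$ and two $\bar O$. They follow from the reduced correlator $F$ of the stress tensor multiplet by [9,8]

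$$
\langle O\bar OO\bar O\rangle\propto{1\over x_{13}^8x_{24}^8}\,{\sf D}^2u^2v^2{\sf D}^2\,{F\over uv},\qquad {\sf D}={1\over\xi-\bar\xi}\,\partial_\xi\partial_{\bar\xi}\,(\xi-\bar\xi). \tag{24}
$$

Here $u=\xi\bar\xi$ and $v=(1-\xi)(1-\bar\xi)$ are the cross ratios. At order $\alpha'^3$, $F/uv$ is proportional to $\gamma\bar D_{4444}$, the contact diagram of four scalars of dimension four [8,10].

The operator in (24) can be written in terms of Casimirs, as in [21]. Acting on monomials one checks that

$$
\partial_\xi^2\,\xi^2(1-\xi)^2\,\partial_\xi^2={\cal C}({\cal C}-2),\qquad{\cal C}=\partial_\xi\,\xi(\xi-1)\,\partial_\xi .
$$

The exchange $x_2\leftrightarrow x_3$ sends $\xi\to1/\xi$. It turns ${\cal C}$ into the $SL(2)$ Casimir of the $OO$ channel, with eigenvalue $h(h-1)$.

A scalar conformal block of dimension $\Delta$ has $h=\Delta/2$ and $\bar h=\Delta/2-1$. It is therefore multiplied by

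$$
h^2(h-1)^2(h-2)^2(h+1)(h-3)={1\over256}\,c_\Delta^2\,(c_\Delta+4)(c_\Delta-12),\qquad c_\Delta=\Delta(\Delta-4). \tag{25}
$$

The contact diagram contains only scalar partial waves. On it the Casimir $c_\Delta$ acts as $\Box$ on the product of two bulk-to-boundary propagators. So the $S^5$ vertex is $b\,\bar Z^2\Box^2(\Box+4)(\Box-12)Z^2$ for some constant $b$.

In flat space this vertex contributes $32\kappa^2b\,s^4$ to the amplitude $\Phi\Phi\to\Phi\Phi$. The string amplitude is $\kappa^2(s^3/tu)(1+\frac14\gamma\,stu+\dots)$, so $b=\gamma/128$. Adding (23), the complete quartic vertex at order $\alpha'^3$ is

$$
S^{(4)}={\gamma\over256\kappa^2}\int d^5z\sqrt{-g}\;\bar Z^2\,{\cal P}(\Box)\,Z^2,\qquad
{\cal P}(\Box)=\Box(\Box+4)\Big[\Box(\Box-12)+{15\over8}\,w\Big]. \tag{26}
$$

To evaluate the correlator, define

$$
K_\Delta=\Big({z_0\over z_0^2+(\vec z-\vec x)^2}\Big)^\Delta,\qquad e_k=(x_{12}^2)^kK_{4+k}(z,x_1)K_{4+k}(z,x_2).
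$$

Direct differentiation gives

$$
\Box e_k=4(k+2)(k+4)\,e_k-4(k+4)^2\,e_{k+1}. \tag{27}
$$

Iterating this relation,

$$
{\cal P}(\Box)e_0=240\Big[3072\,(e_0-32e_1+200e_2-400e_3+245e_4)+w\,(9e_0-48e_1+50e_2)\Big]. \tag{28}
$$

A unit-normalized operator corresponds to $\Phi=(3/2\pi^2)^{1/2}K_4$. Including the four Wick contractions, the correction to the correlator is

$$
\langle OO\bar O\bar O\rangle_3={9\gamma\over16\pi^2a}\int{d^5z\over z_0^5}\,\big[{\cal P}(\Box)e_0\big]\,K_4(z,x_3)K_4(z,x_4). \tag{29}
$$

The Mellin amplitude of $\int e_kK_4K_4$ is [22]

$$
{5\pi^2\over108}\,{(6)_k\,(\delta)_k\over[(4)_k]^2},
$$

where $(x)_k$ is the rising factorial. Substituting (28) gives

$$
M_3={25\gamma\over4a}\Big[3072\Big(1-12\delta+21(\delta)_2-{28\over3}(\delta)_3+{21\over20}(\delta)_4\Big)+w\Big(9-18\delta+{21\over4}(\delta)_2\Big)\Big]. \tag{30}
$$

Expanding the rising factorials gives (7).

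We can now supply the coefficients left open in [6]. For a real dilaton $Z=\phi$, set $Y=(\nabla\phi)^2$ and $H=\nabla_\mu\nabla_\nu\phi\,\nabla^\mu\nabla^\nu\phi$. On shell $\Box\phi^2=2Y$, $\Box Y=2H-8Y$ and $\phi^2Y\simeq0$. Then (26) becomes

$$
S^{(4)}={\gamma\over16\kappa^2}\int d^5z\sqrt{-g}\,\Big[H^2-12\,HY+\Big(20+{15\over32}\,w\Big)Y^2\Big]. \tag{31}
$$

The three terms are the vertices called $S^{(1)}_{\phi^4}$, $S^{(2)}_{\phi^4}$ and $S^{(3)}_{\phi^4}$ in [6].

## 5. Logarithmic singularities in the four point function

As $x_{12}\to0$, the double pole of (6) at $\delta_{12}=0$ produces a term $\Lambda\log x_{12}^2/(x_{13}^8x_{14}^8)$ with

$$
\Lambda=-\int{d\delta_{13}\over2\pi i}\,\Gamma(\delta_{13})^2\,\Gamma(4-\delta_{13})^2\,M\big|_{\delta_{12}=0}. \tag{32}
$$

The disconnected correlator tends to $2/(x_{13}^8x_{14}^8)$ in this channel, so $\Lambda$ is the anomalous dimension of the double-trace operator of dimension eight. If degenerate operators mix, $\Lambda$ is the corresponding diagonal matrix element.

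The operator ${\rm tr}F^2$ is $(O+\bar O)/\sqrt2$. Its Mellin amplitude is one half of the sum of (7) over $\delta=\delta_{12},\delta_{13},\delta_{14}$. At $\delta_{12}=0$, with $q=\delta_{13}\delta_{14}$, this is

$$
{\gamma\over a}\Big[960\,(21q^2-399q+1370)+{75\over16}\,w\,(40-7q)\Big]. \tag{33}
$$

For $w=0$ in the planar limit, (33) agrees with equation (37) of [8], including the normalization.

By Barnes' lemma, the integrals of $1$, $q$ and $q^2$ against the measure in (32) are $9/35$, $8/7$ and $400/77$. Hence

$$
\Lambda_{{\rm tr}F^2}=-{\gamma\over a}\Big({397440\over77}+{75\over7}\,w\Big). \tag{34}
$$

Since $\gamma>0$ and $w\ge0$, this never vanishes. The logarithm of [6] survives for every Sasaki–Einstein manifold and every $\tau$. At given $\gamma/a$ it is smallest in magnitude for the sphere and its smooth quotients.

For $S^5$, (34) gives $-198720\,\zeta(3)/(77N^2\lambda^{3/2})$. The anomalous dimension quoted in equation (40) of [8] is twice this, although the Mellin amplitudes agree. Our normalization includes the factor two in the disconnected correlator of identical operators.

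Equation (34) can also be checked in position space. The logarithmic coefficients of the three vertices in (31) were computed in [6]:

$$
\pi^6(c_1,c_2,c_3)=\Big({152985600\over77},\ {368640\over7},\ {46080\over7}\Big).
$$

With the weights (31) they sum to

$$
c_1-12c_2+\Big(20+{15\over32}w\Big)c_3={288\over\pi^6}\Big({397440\over77}+{75\over7}\,w\Big), \tag{35}
$$

which is the combination appearing in (34).

The subleading logarithms are simplest in the $OO$ channel, where (26) affects only the scalar operators $O\Box^nO$. A vertex without derivatives shifts their dimensions in proportion to [23]

$$
{(n+1)(n+3)(n+5)\over(2n+5)(2n+7)} .
$$

The vertex (26) multiplies this by ${\cal P}$ evaluated at $\Box=4(n+2)(n+4)$. Fixing the normalization at $n=0$ from (32), we obtain

$$
\delta\Delta_n=-{4\gamma\over a}\,{(n+1)_5\,(n+3)^2\over(2n+5)(2n+7)}\Big[(n+1)(n+2)(n+4)(n+5)+{15\over128}\,w\Big]. \tag{36}
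$$

Including the supergravity term [7], the lowest of these operators has

$$
\Delta_0=8-{4\over a}-{34560\over7}\,{\gamma\over a}\Big(1+{3w\over1024}\Big). \tag{37}
$$

For the Klebanov–Witten theory the last factor is $41/32$.

## 6. A comparison with localization

The checks of section 5 do not test the coefficient of $w$ in (5). A test is provided by the ${\cal N}=2$ circular quiver with $m$ nodes, dual to $S^5/\mathbb Z_m$. This space is singular, so the comparison lies outside our derivation and is not used in it.

Treat the fixed circle, of length $2\pi$, as carrying a small ALE space with $\int C^2=32\pi^2(m-1/m)$. Since ${\rm Vol}X=\pi^3/m$, this gives $w=64(m^2-1)$.

At genus zero, worldsheet instantons on the collapsed cycles are not suppressed. Planar equivalence with ${\cal N}=4$ requires them to cancel the $\zeta(3)$ term. We therefore compare the genus one term of (3), assuming that it is insensitive to the size of the cycles. With $\lambda=4\pi mN/\tau_2$ this term is

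$$
\gamma_1={\sqrt\lambda\over384\,m^2N^2}. \tag{38}
$$

In an ${\cal N}=2$ theory the Zamolodchikov metric is proportional to $\partial_\tau\partial_{\bar\tau}$ of the free energy on $S^4$ [24]. Write the free energy as $-\frac12mN^2\log\lambda+\Delta F$. A term $\Delta F\propto\sqrt\lambda$ multiplies the metric by $1-3\Delta F/(2mN^2)$. Equation (21) then predicts

$$
\Delta F=mN^2\,w\,\gamma_1={m^2-1\over6m}\,\sqrt\lambda . \tag{39}
$$

This is exactly the leading non-planar term found by localization, equation (1.5) of [25]. The sign, the normalization and the dependence on $m$ all agree, with no adjustable parameter. The string origin of the perturbative expansion of this free energy is described as an open problem in [26]. Equation (39) attributes its first term to the one-loop $R^4$ coupling and its supersymmetric completion.

## 7. Conclusions

We have determined the order $\alpha'^3$ correction to the four-point function of ${\rm tr}F^2$ for all smooth Sasaki–Einstein compactifications, including the one-loop and D-instanton terms. It differs from the ${\cal N}=4$ result by a single polynomial multiplied by the mean square Weyl curvature of $X$. The same number controls all higher correlators of $O$, $\bar O$ and the stress tensor through (5), and the curvature of the conformal manifold along $\tau$ through (21). The logarithmic singularity never cancels. It gives a negative shift to the dimensions of the double-trace operators.

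The results hold to first order in $\alpha'^3$, with worldsheet instantons on $X$ neglected. They do not cover marginal operators associated with two-cycles of $X$ or with other superpotential deformations. The argument of section 3 works because a five dimensional Einstein space has only two independent nontrivial invariants of weight at most six, and K3 detects both. At order $\alpha'^5$ more invariants appear, and further input will be needed.

## Appendix

Here we derive the coefficient in (12). For the metric (8) let $a,b,\dots$ be orthonormal indices along K3. The curvature components with such indices are

$$
R_{abcd}=\tilde K_{abcd}+u\,(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),\qquad R_{a\mu b\nu}=B_{\mu\nu}\,\delta_{ab}, \tag{40}
$$

where $\tilde K=e^{-2\sigma}K$, $u=-(\partial\sigma)^2$ and $B_{\mu\nu}=-\nabla_\mu\nabla_\nu\sigma-\partial_\mu\sigma\,\partial_\nu\sigma$. The background is Ricci flat, so these are components of the Weyl tensor, and ${\rm tr}B=-3u$.

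Define $T_{hk,pq}=C_{hmnk}C_{pmnq}$. The cyclic identity gives $C_{hkmn}C_{pqmn}=2(T_{hk,pq}-T_{hk,qp})$. Hence

$$
W=(2T_{hk,pq}-T_{hk,qp})\,T_{hp,qk}. \tag{41}
$$

Because $K$ is traceless, it appears in $T$ only when all four indices are along K3. The terms of order zero, one and two in $K$ are

$$
\begin{aligned}
T^{(0)}_{ab,cd}&=u^2\delta_{ac}\delta_{bd}+\nu\,\delta_{ab}\delta_{cd},\qquad \nu=2u^2+{\rm tr}B^2,\\
T^{(1)}_{ab,cd}&=2u\,\tilde K_{adcb},\\
T^{(2)}_{ab,cd}&=\tilde K_{amnb}\tilde K_{cmnd}.
\end{aligned} \tag{42}
$$

We use $T^{(2)}_{aa,cd}=0$, $T^{(2)}_{ab,ab}=\tilde K^2$ and $T^{(2)}_{ab,ba}=\tilde K_{abcd}\tilde K_{acbd}=\frac12\tilde K^2$. The products $T^{(2)}T^{(0)}$, $T^{(0)}T^{(2)}$ and $T^{(1)}T^{(1)}$ in (41) then contribute $\tilde K^2$ times $\frac32\nu$, $\frac12\nu-u^2$ and $-6u^2$ respectively. Their sum is

$$
W\big|_{K^2}=\tilde K^2\,(2\,{\rm tr}B^2-3u^2)=2\tilde K^2\,{\rm tr}\tilde B^2, \tag{43}
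$$

where $\tilde B$ is the traceless part of $B$ in six dimensions. Integration over K3 replaces $\tilde K^2$ by $I_K$.

Now pass to the metric $\hat g=e^{2\sigma}g$. The field equations are $\hat\nabla^2\sigma=0$ and $\hat R_{\mu\nu}=8\sigma_\mu\sigma_\nu$, where subscripts on $\sigma$ denote $\hat\nabla$ derivatives. The tensor $-\tilde B$ is the traceless part of $\sigma_{\mu\nu}+3\sigma_\mu\sigma_\nu$. With $\Sigma=\sigma_\mu\sigma^\mu$,

$$
\sqrt{-g}\;{\rm tr}\tilde B^2=\sqrt{-\hat g}\;e^{-2\sigma}\Big(\sigma_{\mu\nu}\sigma^{\mu\nu}+6\,\sigma^{\mu\nu}\sigma_\mu\sigma_\nu+{15\over2}\,\Sigma^2\Big). \tag{44}
$$

The Bochner identity reads $\frac12\hat\nabla^2\Sigma=\sigma_{\mu\nu}\sigma^{\mu\nu}+8\Sigma^2$. We also have $\sigma^{\mu\nu}\sigma_\mu\sigma_\nu=\frac12\sigma^\mu\partial_\mu\Sigma$. Integrating by parts against $e^{-2\sigma}$ gives

$$
\sigma_{\mu\nu}\sigma^{\mu\nu}\simeq-6\Sigma^2,\qquad\sigma^{\mu\nu}\sigma_\mu\sigma_\nu\simeq\Sigma^2 .
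$$

The first two terms in (44) cancel. The four-derivative Lagrangian is therefore

$$
15\,I_K\,\gamma\,\sqrt{-\hat g}\;e^{-2\sigma}\,\Sigma^2 . \tag{45}
$$

Since $e^{-2\sigma}=\rho_2^{-1/2}$ and $r^2\bar r^2=256\,\Sigma^2$, this is (12).
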